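# Ginzburg-Landau theory of a trapped Fermi gas far below the transition temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ginzburg-Landau equation and the density equation of a trapped Fermi gas are established beyond the neighborhood of $T_c$. They hold down to any fixed positive temperature at every scattering length, and down to zero temperature when the chemical potential is negative. The two equations are compared with the global minimum of the full mean-field action, which is not expanded in the order parameter. For a small trap frequency $\varepsilon$, the error in the order parameter is proved to be $O(\varepsilon)$ at every point and $O(\varepsilon^2)$ away from the surface of the superfluid core. The error of the local-density approximation has exact order $\varepsilon^{1/3}$. Throughout the BEC-BCS crossover the surface has a Painlevé II profile and adds an explicit logarithmic term to the thermodynamic potential.

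## I. Introduction

Near a Feshbach resonance, a two-component Fermi gas can be carried from a BCS superfluid to a Bose-Einstein condensate (BEC) of molecules by changing the scattering length $a_s$. Experiments are done in traps, where at finite temperature a superfluid core is surrounded by normal gas. The mean-field theory of the crossover [1] then leads to the Bogoliubov-de Gennes equations. These are nonlocal in the order parameter, and one would like to replace them by a differential equation.

Such equations are known when the order parameter is small. Near $T_c$, Gor'kov's derivation of the Ginzburg-Landau equation [2] was extended to the crossover in Ref. [3] and to a weakly coupled trapped gas by Baranov and Petrov [4]. In the dilute BEC limit one obtains the Gross-Pitaevskii (GP) equation [5]. Huang, Yu and Yin [6] treated both cases in a trap by expanding the action to fourth order, and added an equation for the density. Local equations for lower temperatures were derived by Simonucci and Strinati [7] and by Klimin *et al.* [8]. Gradient corrections to the local-density approximation (LDA) were computed in Refs. [9,10]. All these derivations are formal and give no error bounds.

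The first proof of Ginzburg-Landau theory is due to Frank, Hainzl, Seiringer and Solovej [11]. It has been extended to general weak external fields [12] and to critical points [13], and there is an analogous result for the GP limit [14]. These theorems allow general pair potentials, but they require a weak external potential and a small order parameter. Neither condition holds in a trapped gas well below $T_c$, where the potential varies by the Fermi energy across the cloud.

In this paper both conditions are removed for the contact interaction. We prove pointwise error bounds that are uniform across the superfluid-normal surface, and uniform between the regime of Refs. [4,6] and low temperatures. To our knowledge these are the first such bounds. Section II gives the equations and the result. Sections III to V contain the proof. The surface profile and the logarithmic term are derived in Sec. VI. Their counterparts for the bosonic GP equation are known [15,16].

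## II. Ginzburg-Landau theory without a small order parameter

We use the spin-balanced single-channel model in units $\hbar=2m=k_B=1$. The trapping potential is $V(\varepsilon x)$, $x\in\mathbb R^3$. The function $V$ is smooth, with minimum $V(0)=0$. Its Hessian is bounded below by a positive constant, and its derivatives of order two and higher are bounded. Every harmonic trap is allowed, and for $V(y)=|y|^2/4$ the parameter $\varepsilon$ is the trap frequency.

With the local chemical potential $\nu(x)=\mu-V(\varepsilon x)$, define

$$h=-\nabla^2-\nu,\quad H=\begin{pmatrix}h&\Delta\\ \Delta^*&-h\end{pmatrix},\quad G=(h-i\omega)^{-1},\quad \mathcal G=(H-i\omega)^{-1}.\tag{1}$$

Frequency sums are written as

$${\sum}'=2T\sum_{\omega=\pi T,\,3\pi T,\dots},\qquad {\sum}'=\frac1\pi\int_0^\infty d\omega\quad\text{at }T=0.\tag{2}$$

For a static pair field, integrating out the fermions [3,6] gives the thermodynamic potential relative to the ideal gas,

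$$\Omega(\Delta)=-\frac1g\int|\Delta|^2-{\sum}'\ln D,\qquad D=\det(1+G\Delta G^\dagger\Delta^*).\tag{3}$$

Here $1/g=1/(8\pi a_s)-\int_k 1/(2k^2)$ and $\int_k=\int d^3k/(2\pi)^3$. To cancel the ultraviolet divergence we write $1/g=\gamma-\sum' r$, where

$$r=\int_k\frac1{(k^2+1)^2+\omega^2},\qquad \gamma=\frac1{8\pi a_s}+\int_k\left[\frac{\tanh[(k^2+1)/2T]}{2(k^2+1)}-\frac1{2k^2}\right].$$

Then Eq. (3) takes the form that we use as its definition,

$$\begin{aligned}\Omega(\Delta)&=\int p\,|\Delta|^2+{\sum}'\left[\operatorname{Tr}(|\Delta|^2GG^\dagger)-\ln D\right],\\ p(x)&=-\gamma-{\sum}'\left[\int|G(x,y)|^2dy-r\right].\end{aligned}\tag{4}$$

It is shown below that $p$ is bounded from below and that each term of the first sum is nonnegative. Thus $\Omega$ is defined, possibly as $+\infty$, for every complex $\Delta\in L^2\cap L^\infty$. The mean-field state is its global minimum. Variation with respect to $\nu$ gives the atom density

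$$n(x)=n_f(x)-2{\sum}'\operatorname{Re}\,(\mathcal G_{11}-G)(x,x),\tag{5}$$

where $n_f$ is the density of the ideal gas in the same trap.

For constant $\nu$ and $s=|\Delta|^2$, the potential per unit volume is

$$f(\nu,s)=-\frac{s}{8\pi a_s}-\int_k\left[2T\ln\frac{\cosh(E_k/2T)}{\cosh(\xi_k/2T)}-\frac s{2k^2}\right],\tag{6}$$

with $\xi_k=k^2-\nu$ and $E_k=(\xi_k^2+s)^{1/2}$. Subscripts on $f$ denote derivatives. Doing the momentum integral at fixed frequency gives

$$f_s=-\gamma-{\sum}'\left[\frac1{8\pi\kappa}-r\right],\qquad \kappa=\sqrt{\frac{z-\nu}2},\qquad z=\sqrt{\nu^2+\omega^2+s}.\tag{7}$$

Hence $f_s$ increases without bound in $s$ and decreases in $\nu$. The function $\alpha(\nu)=f_s(\nu,0)$ behaves as $|\nu|^{1/2}/8\pi$ for $\nu\to-\infty$. It has a single zero $\nu_c$ when $T>0$, and also when $T=0$ and $a_s>0$, where $\nu_c=-1/a_s^2$. At $(\nu,s)=(\nu_c,0)$ we define

$$\alpha_1=-f_{s\nu}={\sum}'\frac1{16\pi\kappa z},\qquad b=f_{ss}={\sum}'\frac1{64\pi\kappa^3z},\qquad c={\sum}'\frac1{96\pi\kappa^3}.\tag{8}$$

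The Ginzburg-Landau equation and the density equation are

$$-c\nabla^2u+f_s(\nu(x),u^2)\,u=0,\tag{9}$$

$$n_{\rm GL}(x)=n_f(x)-f_\nu(\nu(x),u^2).\tag{10}$$

As in Refs. [7,8], the whole function $f$ is kept. The gradient coefficient, however, is a single constant. This suffices because the gradient term matters only near the surface $\nu=\nu_c$, where the gas is locally critical.

Let $d(x)=\nu(x)-\nu_c$ and $d_0=\mu-\nu_c$, and call the region $d\ge0$ the core. With $V_1,V_2,V_3$ the eigenvalues of the Hessian of $V$ at the origin, put

$$e_0=\sum_{j=1}^3\sqrt{cV_j/(2\alpha_1)}.\tag{11}$$

**Main result.** *Let $(T,\mu,1/a_s)$ range over a compact subset of $\{T>0\}\cup\{T\ge0,\ \mu<0,\ 1/a_s>0\}$, and fix $\eta>0$. There is a constant $C$ such that the following holds for all sufficiently small $\varepsilon$, uniformly on this set.*

*(A) If $d_0\le(e_0-\eta)\varepsilon$, the only minimizer of $\Omega$ is $\Delta=0$.*

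*(B) If $d_0\ge(e_0+\eta)\varepsilon$, Eq. (9) has a unique bounded positive solution $u$. The functional $\Omega$ has a minimizer $\Delta_0\ge0$, unique up to a constant phase, and throughout $\mathbb R^3$*

$$|\Delta_0-u|\le C\frac{\varepsilon^2d_0}{\bar\lambda^{3/2}},\qquad |n-n_{\rm GL}|\le C\frac{\varepsilon^2d_0}{\bar\lambda},\qquad \bar\lambda=(\varepsilon^2d_0)^{1/3}+\min(|d|,1).\tag{12}$$

In particular $|\Delta_0-u|\le C\varepsilon\sqrt{d_0}$ everywhere.

In the proof, $C$ and $c_1$ denote positive constants that may change from line to line and do not depend on $\varepsilon$ or $x$. The symbols $\lesssim$ and $\asymp$ denote bounds up to such constants, and $\langle x\rangle=(1+|x|^2)^{1/2}$. We use the maximum principle, interior estimates and Harnack's inequality in their standard forms [17].

## III. Gradient expansion of the fermion determinant

In this section the background $(\nu,\Delta)$ is a variable. We allow any $\Delta$ with $|\Delta|\lesssim1$ and any continuous, polynomially bounded $\nu\le\nu_m=\max(\mu,\nu_c,-1)$. This set is convex. By compactness of the parameter set, either $T\ge c_1$ or $\nu_m\le-c_1$.

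*The Green's function.* With $\Lambda=1+\omega$, we first show that uniformly in the background

$$|\mathcal G(x,y)|\lesssim\frac{e^{-c_1\sqrt\Lambda|x-y|}}{|x-y|}.\tag{13}$$

Let $(H-i\omega)\psi=F$ and $\tau_3={\rm diag}(1,-1)$. The operator $\tau_3(H-i\omega)$ equals $h$ plus an anti-Hermitian matrix function. Therefore $\|\nabla\psi\|_2^2-\nu_m\|\psi\|_2^2\le\|\psi\|_2\|F\|_2$. Together with $\omega\|\psi\|_2\le\|F\|_2$, this gives $\|\mathcal G\|\lesssim\Lambda^{-1}$ and $\|\nabla\mathcal G\|\lesssim\Lambda^{-1/2}$.

Following Combes and Thomas [18], take a bounded real $\vartheta$ with $|\nabla\vartheta|^2+|\nabla^2\vartheta|\le c_1\Lambda$. Conjugating $H$ by $e^\vartheta$ adds $\tau_3(2\nabla\vartheta\cdot\nabla+\nabla^2\vartheta-|\nabla\vartheta|^2)$. For small $c_1$, a Neumann series gives $\|e^\vartheta\mathcal Ge^{-\vartheta}\|\lesssim\Lambda^{-1}$.

The anti-Hermitian part also drops out of Kato's inequality $\nabla^2|\psi|\ge\operatorname{Re}(\psi^\dagger\nabla^2\psi)/|\psi|$. Hence

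$$|\psi|\le Y|F|+C\Lambda Y|\psi|,\qquad Y=(-\nabla^2+\Lambda)^{-1}.\tag{14}$$

The norm of $e^\vartheta Ye^{-\vartheta}$ from $L^2$ to $L^\infty$ is $O(\Lambda^{-1/4})$. By Eq. (14) the same holds for $e^\vartheta\mathcal Ge^{-\vartheta}$. By duality, using $-\omega$ and $-\vartheta$, it also holds from $L^1$ to $L^2$. A second use of Eq. (14) gives $|\mathcal G(x,y)|\le Y(x,y)+C\Lambda^{1/2}e^{\vartheta(y)-\vartheta(x)}$. Taking for $\vartheta$ a truncation of a small multiple of $\langle\sqrt\Lambda(\cdot-y)\rangle$ proves Eq. (13).

*Two inequalities.* For $\Delta\in L^2\cap L^\infty$, Eq. (13) shows that $G\Delta$ is Hilbert-Schmidt. The Fredholm series of $D$ is

$$D=\sum_{l\ge0}\frac1{(l!)^2}\int|\det G(x_i,y_j)|^2\prod_{i=1}^l\Delta^*(x_i)\Delta(y_i)\,dx_i\,dy_i.\tag{15}$$

The positivity of its coefficients is a form of Lieb's spin-reflection positivity [19]. Since $G(x,y)=G(y,x)$, $D$ is real. It never vanishes because $H-i\omega$ is invertible, so it is positive by continuity from $\Delta=0$. Thus

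$$\ln D(\Delta)\le\ln D(|\Delta|)\le\operatorname{Tr}(G|\Delta|G^\dagger|\Delta|)\le\operatorname{Tr}(|\Delta|^2GG^\dagger).\tag{16}$$

By unique continuation [20], $G(\cdot,y)$ has no zero of infinite order, so it vanishes only on a null set. The term $l=1$ of Eq. (15) then shows that the first inequality is strict unless $\Delta$ has constant phase.

The second inequality says that $\Omega$ is convex in $\Delta^2$ for $\Delta\ge0$. Hidden convexity of this kind is familiar for local functionals [21], and a version was recently found in Eliashberg theory [22]. For real $\Delta$ and $K=G\Delta G^\dagger$, block inversion gives

$$\mathcal G_{11}=(1+K\Delta)^{-1}G,\qquad \mathcal G_{12}=(1+K\Delta)^{-1}K,\qquad \mathcal G_{22}=-\mathcal G_{11}^\dagger .$$

It follows that $\mathcal G_{12}=\mathcal G_{11}\Delta\mathcal G_{11}^\dagger+\mathcal G_{12}\Delta\mathcal G_{12}$. The operator $\mathcal G_{12}$ is Hermitian, and it is positive if $\Delta\ge0$. The kernel of $\mathcal G_{11}$ is symmetric.

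Let $\Delta^2$ interpolate linearly, for $0<t<1$, between the squares of two nonnegative fields. Then $\dot\Delta=\theta\Delta$ and $\ddot\Delta=-\theta^2\Delta$ with a bounded function $\theta$. We have $\partial_t\ln D=2\operatorname{Tr}(\mathcal G_{12}\dot\Delta)$ and $\dot{\mathcal G}_{12}=\mathcal G_{11}\dot\Delta\mathcal G_{11}^\dagger-\mathcal G_{12}\dot\Delta\mathcal G_{12}$. Inserting the identity for $\mathcal G_{12}$ in the term containing $\ddot\Delta$, we obtain

$$-\partial_t^2\ln D=\iint\Delta(x)\Delta(y)\Big\{|\mathcal G_{11}(x,y)|^2[\theta(x)-\theta(y)]^2+|\mathcal G_{12}(x,y)|^2[\theta(x)+\theta(y)]^2\Big\}\ge0.\tag{17}$$

The other terms in Eq. (4) are linear in $\Delta^2$, which proves the convexity.

*The gap equation.* The derivative of $\Omega$ with respect to $\Delta^*$ is

$$\mathcal E(\Delta)(x)=-\gamma\Delta(x)-{\sum}'[\mathcal G_{12}(x,x)-r\Delta(x)].\tag{18}$$

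At real $\Delta$ its linearization is $\mathcal E'(\Delta)w=\mathcal Aw+\mathcal Bw^*$, where

$$\mathcal Aw=-\gamma w+{\sum}'\Big[rw-\int|\mathcal G_{11}(\cdot,y)|^2w(y)dy\Big],\qquad \mathcal Bw={\sum}'\int|\mathcal G_{12}(\cdot,y)|^2w(y)dy.\tag{19}$$

Fix $x$ and write $[w]=\sup_y\langle x-y\rangle^{-N}|w(y)|$, where the fixed exponent $N$ may be taken as large as needed. The symbol $[\partial^jw]$ includes all derivatives of order $j$.

The $l$th derivative of $\mathcal G(x,x)$ along changes $w_1,\dots,w_l$ of $\nu$ or $\Delta$ is a sum of loops with $l+1$ Green's functions. By Eq. (13) and rescaling of lengths by $\sqrt\Lambda$,

$$|\mathcal G^{(l)}(w_1,\dots,w_l)(x,x)|\lesssim\Lambda^{1/2-l}[w_1]\cdots[w_l].\tag{20}$$

This is summable for $l\ge2$, so all such derivatives of $\mathcal E$ are $O([w_1]\cdots[w_l])$. At constant $\nu$ and $\Delta=0$, the first derivative in $\nu$ vanishes, and the first derivative in $\Delta$ is

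$$\alpha(\nu)w(x)-{\sum}'\int\frac{e^{-2\kappa|y|}}{(4\pi|y|)^2}\,\big(w(x+y)-w(x)\big)\,dy .$$

This converges for smooth $w$. At $\nu=\nu_c$ it equals $-c\nabla^2w+O([\partial^4w])$. Taylor's formula about the background $(-1,0)$ now shows that Eqs. (18) and (19) converge for smooth arguments, and that $|\mathcal E'w|\lesssim(1+[\nu])[w]+[\partial^2w]$. On constant backgrounds $\mathcal E=f_s\Delta$.

Two symmetries improve these bounds.

1. $\mathcal E$ is odd in $\Delta$. A derivative with an even number of $\Delta$ directions therefore vanishes at $\Delta=0$, and it gains a factor $[\Delta]$ by the mean value theorem.
2. A constant background is invariant under reflection about $x$. A derivative there vanishes if one direction is linear in $y-x$ and the others are constant.

Let $v$ be smooth and real. To evaluate $\mathcal E'w$ at the constant background $(\nu(x),v(x))$, split $w$ into $w(x)$, its linear Taylor term, and a remainder. The linear term does not contribute. In the remainder we move the background to $(\nu_c,0)$. The result is

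$$(-c\nabla^2+f_s+v^2f_{ss})w+v^2f_{ss}w^*+O\big((|d|+v^2)[\partial^2w]+[\partial^4w]\big).\tag{21}$$

Now expand $\mathcal E(v)$ in $\nu-\nu(x)$. The second-order remainder is $O([v][\partial\nu]^2)$. In the first-order term, replacing $v$ by $v(x)$ costs $O([\partial v][\partial\nu])$, and what is left is $O([v][\partial^2\nu])$ by the two symmetries. Next expand in $v-v(x)$. The first-order term is given by Eq. (21), and the remainder is $O([v][\partial v]^2)$. Thus

$$\begin{aligned}\mathcal E(v)={}&-c\nabla^2v+f_s(\nu,v^2)v+O\big([v]([\partial\nu]^2+[\partial^2\nu]+[\partial v]^2)\big)\\&+O\big([\partial v][\partial\nu]+(|d|+v^2)[\partial^2v]+[\partial^4v]\big).\end{aligned}\tag{22}$$

In $\mathcal E'(v)w$, replacing $\nu$ by $\nu(x)$ costs $O([\partial\nu][w])$. We then expand in $v-v(x)$ and use reflection symmetry in the first-order term. This gives

$$\mathcal E'(v)w=\text{expression (21)}+O\big(([\partial\nu]+[\partial^2v]+[\partial v]^2)[w]+[\partial v][\partial w]\big).\tag{23}$$

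## IV. Solution of the Ginzburg-Landau equation

*Scales.* Put $\bar d=\max(d_0,\varepsilon)$ and

$$\begin{gathered}\delta=(\varepsilon^2\bar d)^{1/6},\qquad R=\bar d/\delta^3,\qquad X=\langle x/R\rangle,\\ \lambda=\delta^2+\min(|d|,|d|^{1/2}),\qquad \sigma=\delta^3/\lambda,\qquad \rho=\delta^6\lambda^{-3/2}.\end{gathered}\tag{24}$$

The radius of the core is of order $R$, and $1/\delta$ will be the width of its surface. Note that $\varepsilon\le\delta^2$, $\delta R\ge1$, $\sigma\le\delta$ and $\rho\le\delta^3$. The assumptions on $V$ imply $V(y)\asymp|\nabla V(y)|^2\asymp|y|^2$. For multi-indices $\beta\ne0$ it follows that

$$|\partial^\beta\nu|\lesssim\delta^{|\beta|}\lambda,\qquad|\nabla\nu|\lesssim\delta^3X,\qquad|\nabla\sqrt\lambda|\lesssim\delta^2,\qquad\lambda\lesssim X,\qquad|d|\lesssim\lambda X.\tag{25}$$

In case (B) we have $\bar d\asymp d_0$ and $\lambda\lesssim d_0X^2$, and hence also

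$$|\partial^\beta\nu|\lesssim\lambda\sigma^{|\beta|}X^{2|\beta|}.\tag{26}$$

By Eq. (7), $|\alpha|\asymp\lambda-\delta^2$. For bounded $s$ all derivatives of $f_s$ are bounded, and $f_{ss}\ge c_1$ when $\nu$ is bounded too. Equation (23) with $v=0$ and $w=1$ gives $p=\alpha+O(\delta\lambda)\ge c_1\lambda-C$, as was claimed after Eq. (4).

A positive weight $\varrho$ is called *tempered* if $\varrho(y)\le C\varrho(x)\langle\delta(x-y)\rangle^C$. Products of real powers of $\lambda$ and $X$ are tempered. We write $w=O_\infty(\varrho)$ if $|w|\le C_N\varrho X^{-N}$ for every $N$.

*Existence.* In the principal axes of the trap, let $\chi=\exp[-\varepsilon\sum_j(\alpha_1V_j/8c)^{1/2}x_j^2]$. For $|d_0|\lesssim\varepsilon$, Taylor expansion of $\alpha$ and $V$ gives

$$(-c\nabla^2+\alpha)\chi=\big[\alpha_1(e_0\varepsilon-d_0)+O(\varepsilon^{3/2}\langle\sqrt\varepsilon x\rangle^4)\big]\chi.\tag{27}$$

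Assume case (B) for the rest of this section. Since $\alpha$ decreases with $\mu$, the lowest eigenvalue of $-c\nabla^2+\alpha$ is at most $-\alpha_1\eta\varepsilon/2$. A small multiple of its eigenfunction is a subsolution of Eq. (9). The constant $\sqrt s$ with $f_s(\mu,s)=0$ is a supersolution. Hence a bounded positive solution $u$ exists.

Any such solution decays exponentially, because $f_s\ge\alpha\to\infty$. At its maximum $f_s\le0$, so $u\lesssim1$ and the maximum lies in the core. Two solutions satisfy the identity [21]

$$\int c\,(u_1^2+u_2^2)\,|\nabla\ln(u_1/u_2)|^2+\big(f_s(\nu,u_1^2)-f_s(\nu,u_2^2)\big)(u_1^2-u_2^2)=0,$$

so they coincide.

*Size of the solution.* Let $x$ lie in the core. On the ball $|y-x|<1/\delta$ put $\zeta=\sin(\pi\delta|y-x|)/(\pi\delta|y-x|)$. At a point $y$ where $\zeta/u$ is maximal, $u(y)\le u(x)$ and $f_s=c\nabla^2u/u\ge-c\pi^2\delta^2$. Since $\nu$ varies by $O(\delta^2)$ on the ball, we get at $x$

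$$f_s(\nu,u^2)\ge-C\delta^2,\qquad u^2\ge c_1d-C\delta^2.\tag{28}$$

Both bounds are trivial outside the core.

For any $x$, write $d_+=\max(d(x),0)$. On the same ball, $f_s\ge c_1u^2-C(\delta^2+d_+)$. Comparison with the supersolution $C(\delta^2+d_+)^{1/2}/(1-\delta^2|y-x|^2)$ gives $u(x)^2\lesssim\delta^2+d_+$. Outside the set $\mathcal C=\{d\ge-\delta^2\}$ we have $f_s\gtrsim\delta^2$, so $u$ decays there on the length $1/\delta$. Since $|\nabla^2u|\lesssim\lambda u$, interior estimates on balls of radius $\lambda^{-1/2}$ give

$$u+\lambda^{-1/2}|\nabla u|\lesssim\lambda^{1/2}e^{-c_1\delta\operatorname{dist}(x,\mathcal C)}.\tag{29}$$

We also need, for each fixed $B$,

$$u^2\asymp\lambda\quad\text{where }d\ge-B\delta^2.\tag{30}$$

By Eq. (28) there is a $B_1$ such that this holds for $d\ge B_1\delta^2$. For the remaining points $x$, Harnack's inequality reduces the task to finding a point within distance $C/\delta$ at which $u\gtrsim\delta$. There are two cases.

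- If $d_0\ge2B_1\delta^2$, convexity of $V$ gives $d(tx)\ge d(x)+(1-t)(d_0-d(x))$ for $0\le t\le1$. A point with $d\ge B_1\delta^2$ therefore lies within distance $C\delta^2R/d_0\lesssim1/\delta$.
- Otherwise $\delta^2\asymp\varepsilon$ and $R\asymp1/\delta$. The operator $-c\nabla^2+f_s$ has the positive zero mode $u$, so it is nonnegative. Since $f_s\le\alpha+C\max u^2$, the eigenvalue bound following Eq. (27) gives $\max u^2\gtrsim\varepsilon$. The maximum is the required point.

*The linearized equation.* Define $L_j=-c\nabla^2+f_s+ju^2f_{ss}$ for $j=1,2$. The function $\Phi(u)=u/(u^2+B_2^2\delta^2)^{1/2}$ is concave and satisfies $\Phi-u\Phi'=\Phi^3$. Equations (9) and (28) give, for a large constant $B_2$,

$$L_1\Phi(u)\ge\Phi\,(f_s\Phi^2+u^2f_{ss})\ge\tfrac12\Phi u^2f_{ss}.$$

The right side is nonnegative, and by Eq. (30) it is $\gtrsim\delta^2$ on any layer $|d|\le B\delta^2$. Also $L_11\ge c_1\lambda-C\delta^2$ by Eq. (28). Therefore $\varphi=1+B_3\Phi(u)$, with a large constant $B_3$, satisfies

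$$L_2\varphi\ge L_1\varphi\gtrsim\lambda,\qquad\varphi\asymp1,\qquad|\nabla\varphi|\lesssim\delta.\tag{31}$$

The last bound follows from Eqs. (29) and (30).

The inequality $L_2\varphi\gtrsim\lambda\varphi$ survives if $\varphi$ is multiplied by $e^{c_1\langle\delta(\cdot-x)\rangle}$ with small $c_1$. This factor dominates the growth of any tempered weight away from $x$. We use the product as a barrier for the Dirichlet problem on large balls. It follows that, for tempered $\varrho$ and $|F|\le\lambda\varrho$, the equation $L_2w=F$ has a unique polynomially bounded solution, and

$$|L_2^{-1}F|\lesssim\varrho.\tag{32}$$

This controls all derivatives of $u$:

$$\partial^\beta u=O_\infty(\lambda^{1/2}\sigma^{|\beta|}).\tag{33}$$

The case $\beta=0$ is Eq. (29), and we proceed by induction. Differentiating Eq. (9) expresses $L_2\partial^\beta u$ as a sum of terms. Each is $\partial_\nu^j\partial_u^l(uf_s)$, with $2j+l\ge2$, times $j$ derivatives of $\nu$ and $l$ lower derivatives of $u$. The coefficient is bounded, and it is $O(u)$ for even $l$. It is therefore $O(\lambda^{(3-2j-l)/2}X^C)$. By Eq. (26) each term is $O_\infty(\lambda^{3/2}\sigma^{|\beta|})$, and Eq. (32) completes the step.

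In particular $\partial^\beta u=O_\infty(\delta^{1+|\beta|})$ and $\partial^\beta\varphi=O_\infty(\delta^{|\beta|})$ for $\beta\neq0$.

## V. Accuracy of the Ginzburg-Landau and density equations

Inserting Eqs. (25), (26) and (33) into Eq. (22) gives, for $0\le t\le1$,

$$\mathcal E(tu)=-c\nabla^2(tu)+f_s(\nu,t^2u^2)\,tu+O_\infty(\lambda\rho).\tag{34}$$

Likewise Eq. (23) gives

$$\mathcal E'(u)w=L_1w+u^2f_{ss}w^*+O\Big(\delta\lambda\Big\{[w]+X\sum_{j=1}^4\delta^{-j}[\partial^jw]\Big\}\Big).\tag{35}$$

Equation (35) also holds in case (A) with $u=0$.

*Stability.* The quadratic part of $\Omega$ is

$$Q(w)=\int p|w|^2+\frac12\iint J(x,y)|w(x)-w(y)|^2,\qquad J={\sum}'|G(x,y)|^2.\tag{36}$$

On real fields, half the Hessian of $\Omega-Q$ is the operator $\mathcal T_\Delta=\mathcal E'(\Delta)-\mathcal E'(0)$, with the difference taken inside the frequency sum. The loops with $l=2$ bound the kernel of $\mathcal T_\Delta-\mathcal T_{\tilde\Delta}$ by $\|\Delta-\tilde\Delta\|_\infty$ times an integrable function of $x-y$. Its norm on $L^2$ and on $L^\infty$ is thus $O(\|\Delta-\tilde\Delta\|_\infty)$.

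At $\Delta=u$ and for real $w$, we have $\langle w,\mathcal Bw\rangle=\sum'\operatorname{Tr}(w\mathcal G_{12}w\mathcal G_{12})\ge0$. In $\mathcal A$ we use

$$2w(x)w(y)\le w(x)^2\frac{\varphi(y)}{\varphi(x)}+w(y)^2\frac{\varphi(x)}{\varphi(y)}.$$

Equation (35), applied to $\varphi$ and $i\varphi$, gives $\mathcal A\varphi=L_1\varphi+O(\delta\lambda)\gtrsim\lambda$. Hence

$$Q(w)+\langle w,\mathcal T_uw\rangle\ge\int\frac{\mathcal A\varphi}{\varphi}\,w^2\gtrsim\delta^2\|w\|_2^2.\tag{37}$$

For compactly supported $w$ this argument is applied frequency by frequency. The general case follows by inserting a slowly varying cutoff, since $\int J(x,y)|x-y|^2dy\lesssim1$.

*The normal state.* In case (A), Eq. (27) and monotonicity in $\mu$ give $(-c\nabla^2+\alpha)\chi\ge\alpha_1\eta\varepsilon\chi-C\varepsilon^{3/2}$. Where $d\le-\varepsilon$ we have $\alpha\gtrsim\lambda$. Elsewhere $\chi\gtrsim1$ and $|\alpha|+\lambda\lesssim\varepsilon$. So $\varphi=1+B\chi$ with large $B$ satisfies Eq. (31) for $u=0$, and Eq. (37) follows as before. By Eq. (16), $\Omega(\Delta)\ge Q(|\Delta|)>0$ for $\Delta\ne0$. This proves (A).

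*An accurate trial field.* In case (B), call $v$ *slow* if $\partial^\beta v=O_\infty(\delta^{|\beta|})$ for all $\beta$. If $v$ is slow, so is $\mathcal E(v)$. Indeed, by translation covariance $\partial^\beta\mathcal E(v)$ is a sum of derivatives of $\mathcal E$ along derivatives of $\nu$ and $v$. These were bounded in Sec. III, and by oddness each term contains a decaying factor from $v$.

We construct slow real fields $v_j$ with

$$v_j-u=O_\infty(\rho),\qquad\mathcal E(v_j)=O_\infty(\delta^{j/2}\lambda\rho).\tag{38}$$

By Eq. (34) we may take $v_0=u$. Given $v_j$, apply to $F=\mathcal E(v_j)$ the interpolation inequality

$$\delta^{-l}\|\partial^lF\|_\infty\lesssim\|F\|_\infty+\|F\|_\infty^{1-l/N}\big(\delta^{-N}\|\partial^NF\|_\infty\big)^{l/N}$$

on balls of radius $1/\delta$. For large $N$ it gives $\partial^\beta F=O_\infty(\delta^{|\beta|+(j-1)/2}\lambda\rho)$.

Let $w=-L_2^{-1}F$. By Eq. (32), $w=O_\infty(\delta^{j/2}\rho)$. The derivatives of order $l\geq1$ of the potential in $L_2$ are $O(\delta^l\lambda X^C)$. Differentiating $L_2w=-F$ and using Eq. (32) inductively therefore gives $\partial^\beta w=O_\infty(\delta^{|\beta|+(j-1)/2}\rho)$. Thus $v_{j+1}=v_j+w$ is slow. By Eqs. (20) and (35),

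$$\mathcal E(v_{j+1})=F+\mathcal E'(u)w+O(\delta^3[w])=O_\infty(\delta^{(j+1)/2}\lambda\rho),$$

which completes the induction. Since $\lambda\rho\le\delta^5$ and $R\lesssim\delta^{-3}$, the field $v=v_{15}$ satisfies

$$v-u=O_\infty(\rho),\qquad\|\mathcal E(v)\|_2+\|\mathcal E(v)\|_\infty\lesssim\delta^8.\tag{39}$$

*The minimum near $u$.* Let $\mathcal N$ be the set of real $\Delta\in L^2$ with $\|\Delta-u\|_\infty\le c_1\delta^2$. It contains $v$. For small $c_1$, the lower bound $\gtrsim\delta^2\|w\|_2^2$ of Eq. (37) holds with $\mathcal T_\Delta$ for all $\Delta\in\mathcal N$. So $\Omega$ is strongly convex on $\mathcal N$, and by Fatou's lemma it is lower semicontinuous in $L^2$. It therefore has a unique minimizer $\Delta_0$ in $\mathcal N$. Since $|\Delta_0|\in\mathcal N$, Eq. (16) gives $\Delta_0\ge0$.

Write $\Delta_0=v+w$ and $\bar{\mathcal T}=\int_0^1\mathcal T_{v+tw}\,dt$. Whenever $\Delta_0-\zeta\in\mathcal N$ and $Q(\zeta)<\infty$, minimality gives

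$$Q(w,\zeta)+\langle\bar{\mathcal T}w,\zeta\rangle+\langle\mathcal E(v),\zeta\rangle\le0,\tag{40}$$

where $Q(w,\zeta)$ is the bilinear form of Eq. (36). The choice $\zeta=w$ yields $\|w\|_2\lesssim\delta^6$.

For a pointwise bound, suppose that $A=\|w\|_\infty$ exceeds $\|\mathcal E(v)\|_\infty$. Choose $\zeta={\rm sgn}(w)\max(|w|-A/2,0)$, and let $S=\{|w|>A/4\}$. The double integral in $Q(w,\zeta)$ has a nonnegative integrand. Keeping only the pairs with one point outside $S$, we obtain from Eq. (40)

$$\inf_x\Big[\max(p(x),0)+\int_{y\notin S}J(x,y)\,dy\Big]\le C.\tag{41}$$

Where $p$ is bounded, so is $[\nu]$. There Eq. (20) gives $\int|G|^2dy=r+O(\Lambda^{-3/2})$, and Eq. (13) gives $\int_S|G|^2dy\lesssim|S|^{1/3}$. For any $M\ge1$, Eq. (41) thus implies $\sum'_{\omega\le M}r\le C+CM|S|^{1/3}$. The sum $\sum'r$ diverges, so the volume $|S|$ is at least $c_1$. Hence $A\lesssim\|w\|_2$.

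In either case $\|w\|_\infty\lesssim\delta^6$. Together with Eq. (39), this is the first bound in Eq. (12).

*The global minimum.* Suppose that $\Omega(\Delta)\le\Omega(\Delta_0)$ for some complex $\Delta\in L^2\cap L^\infty$. Put $\Delta^{(t)}=[(1-t)\Delta_0^2+t|\Delta|^2]^{1/2}$. By Eqs. (16) and (17), $\Omega(\Delta^{(t)})\le\Omega(\Delta_0)$. Since $\|\Delta_0-u\|_\infty\lesssim\delta^3\ll\delta^2$, the field $\Delta^{(t)}$ belongs to $\mathcal N$ for small $t>0$. Uniqueness in $\mathcal N$ gives $|\Delta|=\Delta_0$, and the equality case of Eq. (16) shows that the phase is constant.

*The density.* The sum in Eq. (5) is even in $\Delta$ and vanishes at $\Delta=0$. It equals $-f_\nu$ on constant backgrounds, and its derivatives obey Eq. (20). Replacing $\Delta_0$ by $u$ therefore changes it by

$$O\big(([u]+[\Delta_0])[\Delta_0-u]\big)=O(\delta^6/\bar\lambda).$$

The expansion that led to Eq. (22) shows that replacing $(\nu,u)$ by their values at $x$ costs

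$$O\big([u]^2([\partial\nu]^2+[\partial^2\nu])+[u][\partial u][\partial\nu]+[u][\partial^2u]+[\partial u]^2\big)=O_\infty(\delta^6/\lambda).$$

This is the second bound in Eq. (12), and the proof of (B) is complete.

## VI. Surface effects and limiting cases

In the core, Eqs. (30) and (33) show that $f_s(\nu,u^2)=c\nabla^2u/u$ is $O(\sigma^2)$, with gradient $O(\sigma^3)$. Let $\Delta_{\rm LDA}^2$ be the value of $s\ge0$ that minimizes $f(\nu(x),s)$. Then $u^2-\Delta_{\rm LDA}^2=O(\sigma^2)$ in the core. Outside the core $\Delta_{\rm LDA}=0$ and $u\lesssim\delta$, while $u\asymp\delta$ on the surface. Therefore

$$\sup_x|\Delta_0-\Delta_{\rm LDA}|\asymp\delta\asymp\varepsilon^{1/3}d_0^{1/6}.\tag{42}$$

The error of Eq. (9) is at most of the order of the cube of this quantity.

*The surface profile.* Let $d_0/\varepsilon\to\infty$, as happens at fixed parameters below $T_c$. Take a point $x_0$ on the surface, with outward normal $\hat n$, and put $\ell=[c/(\alpha_1|\nabla\nu(x_0)|)]^{1/3}\asymp1/\delta$. Then, locally uniformly in $y$,

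$$\ell\sqrt{b/2c}\;\Delta_0(x_0+\ell y)\to P(y\cdot\hat n).\tag{43}$$

Here $P$ is the solution of the Painlevé II equation $P''=tP+2P^3$ with $P(+\infty)=0$ and $P\sim\sqrt{-t/2}$ as $t\to-\infty$. Hastings and McLeod [23] proved that exactly one such solution exists.

To prove Eq. (43), we may replace $\Delta_0$ by $u$, by Eq. (12). By Eq. (33) the rescaled functions have smoothly convergent subsequences. The curvature of $\nu$ enters the rescaled equation at order $\varepsilon^2/\delta^4=(\varepsilon/d_0)^{2/3}\to0$. So any limit $U\ge0$ solves $\nabla^2U=(y\cdot\hat n)U+2U^3$.

For a fixed direction $e\perp\hat n$ we have $L_2\partial_eu=-f_{s\nu}u\,\partial_e\nu$ and $|\partial_e\nu|\lesssim\varepsilon^2|x-x_0|$. Equation (32) gives $\ell^2|\partial_eu|\lesssim\varepsilon^2\delta^{-4}\langle y\rangle\to0$. Thus $U$ depends only on $t=y\cdot\hat n$. For $t<0$, the bound $f_s=O(\delta^2)$ shows that $t+2U^2$ is bounded. For $t>0$, $U$ is bounded and $U''\ge tU$, so $U\to0$. Hence $U=P$.

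*The thermodynamic potential.* For fixed $d_0>0$,

$$\min\Omega=\frac1{\varepsilon^3}\int\min_{s\ge0}f(\mu-V(y),s)\,d^3y+\frac{c\,\alpha_1}{6b}\,\frac{\ln(1/\varepsilon)}{\varepsilon}\oint_{V=d_0}|\nabla V|\,dS+O(1/\varepsilon).\tag{44}$$

To see this, note that now $\delta^3\asymp1/R\asymp\varepsilon$. Convexity on $\mathcal N$ gives $0\le\Omega(u)-\Omega(\Delta_0)\le2\langle\mathcal E(u),u-\Delta_0\rangle=O(1/\varepsilon)$. We have $\Omega(u)=2\int_0^1\langle u,\mathcal E(tu)\rangle dt$ and $u\lambda\rho=O_\infty(\delta^6)$. So Eq. (34) gives

$$\min\Omega=\int\big[c|\nabla u|^2+f(\nu,u^2)\big]d^3x+O(1/\varepsilon).$$

By Eq. (29), the region $d<\delta^2$ contributes $O(1/\varepsilon)$ to this integral, as it does to the LDA term. In the rest of the core, the bounds on $f_s$ and its gradient give

$$f(\nu,u^2)=\min_sf+O(\sigma^4),\qquad u^2=\frac{\alpha_1}b\,d+O(\lambda^2+\sigma^2),\qquad\nabla u^2=\frac{\alpha_1}b\nabla d+O(\varepsilon\lambda+\sigma^3).$$

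Since $u^2\asymp\lambda$ and $\sigma\asymp\varepsilon/\lambda$, it follows that

$$|\nabla u|^2=\frac{\alpha_1|\nabla d|^2}{4b\,d}+O(\varepsilon^2+\sigma^4).$$

The errors integrate to $O(1/\varepsilon)$. Integrating over level surfaces gives

$$\int_{d\ge\delta^2}\frac{|\nabla d|^2}{d}\,d^3x=\frac1\varepsilon\int_{\delta^2}^{d_0}\frac{dt}t\oint_{V=d_0-t}|\nabla V|\,dS.$$

Equation (44) follows because $\ln\delta^{-2}=\frac23\ln(1/\varepsilon)+O(1)$.

*Near the transition.* For $T>0$, statements (A) and (B) place the transition at fixed $\mu$ below its LDA temperature by $e_0\varepsilon/(\partial_T\nu_c)+o(\varepsilon)$. For $d_0=\tau\varepsilon$ with fixed $\tau>e_0$, Eqs. (12), (30) and (33) show that $\varepsilon^{-1/2}\Delta_0(y/\sqrt\varepsilon)$ converges uniformly to the unique decaying positive solution of

$$-c\nabla^2\psi+\alpha_1\Big(\tfrac12\sum_jV_jy_j^2-\tau\Big)\psi+b\psi^3=0.\tag{45}$$

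This justifies the form of the equations in Refs. [4,6]. Equation (10) reduces to $n=n_f+\alpha_1u^2$, which is the density equation of Ref. [6].

The explicit gradient coefficient printed in Ref. [6] equals $\alpha_1/4$ in the present units, and in general it must be replaced by $c$. For $\nu_c\gg T$, Eq. (8) gives Gor'kov's value $c\simeq7\zeta(3)\nu_c^{3/2}/(48\pi^4T^2)$, whereas $\alpha_1$ is only of order $\nu_c^{-1/2}\ln(\nu_c/T)$.

*The BEC regime.* At $T=0$, Eq. (8) gives $\alpha_1=a_s/16\pi$, $b=a_s^3/128\pi$ and $c=\alpha_1/4$, so here the two coefficients agree. Setting $\psi=(\alpha_1/2)^{1/2}u$ and keeping $f_s\simeq-\alpha_1d+bu^2$ turns Eq. (9) into

$$-\tfrac12\nabla^2\psi+2[V(\varepsilon x)-d_0]\psi+8\pi a_s\psi^3=0.\tag{46}$$

This is the GP equation of Refs. [5,6]. Equation (9) needs no diluteness assumption and holds for every fixed $\mu$ between $-1/a_s^2$ and $0$.

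## VII. Conclusion

A single Ginzburg-Landau equation and its density equation reproduce the global mean-field state of a trapped Fermi gas, with the pointwise errors of Eq. (12). The trap need not be weak and the order parameter need not be small. The bounds hold across the surface of the superfluid core, and they yield its profile and its logarithmic contribution to the thermodynamic potential.

The result does not cover the window $|d_0-e_0\varepsilon|<\eta\varepsilon$, or the limit $T\to0$ with $\mu\ge0$. It also concerns only the static saddle point of the action. Fluctuations of the pair field are not included, so Eq. (46) contains the mean-field molecular scattering length $2a_s$ and not the four-body value $0.6a_s$ [24].
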